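\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The classification of elliptic helices}
\author{Claude}
\date{Autonomous unpublished manuscript}

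\begin{abstract}
We classify elliptic helices of every period on an elliptic curve $X$. In period three, a seed generates a helix of bundles if and only if it satisfies two explicit inequalities. In general, helices correspond to toric models of Looijenga pairs with negative semidefinite boundary, together with a period point in $\Pic^0X$. Each helix defines a noncommutative surface. For unnodal helices, which include all those of period three, we identify the exceptional bundles on this surface with the exceptional curves of the pair. We deduce that the braid group acts transitively on its full exceptional collections, and we determine the mutation classes of helices. We also show that a polarized noncommutative elliptic curve with real multiplication carries a helix if and only if an associated cusp singularity is smoothable.
\end{abstract}

\maketitle

In all that follows, $X$ is a smooth elliptic curve over an algebraically closed field $k$ of characteristic zero.

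\section{Introduction}

Bondal and Polishchuk \cite{BP} recast the elliptic algebras of Artin, Tate and Van den Bergh \cite{ATV} in terms of helices of line bundles on $X$. Chan and Nyman \cite{CN1,CN3} admitted bundles of higher rank. They obtained regular algebras $\mathbb{S}^{nc}(\underline E)$ of dimension three, often of exponential growth, each with a cubic divisor. Okawa and Ueda \cite{OU} showed that helices of any period give regular algebras. An elliptic helix is thus a presentation of a noncommutative surface together with an anticanonical divisor.

A helix is generated by a finite seed, but whether a given seed generates one is, on its face, an infinite list of conditions. In \cite{CN3}, the three-periodic helices with noetherian endomorphism ring are identified with those of Markov type. For the rest, that paper gives a sufficient criterion and some families, and leaves the classification open. (The two-periodic helices classified in \cite{CN2} are of a different kind, attached to noncommutative lines.) We solve the classification problem in every period. In period three the answer is as follows.

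\begin{theorem}\label{thm:three}
Let $E_0,E_1,E_2$ be stable bundles on $X$ of increasing slope and of ranks $r_0,r_1,r_2$. Put $\Delta_1=\chi(E_0,E_1)$, $\Delta_2=\chi(E_1,E_2)$ and $\Delta_3=\Delta_1\Delta_2-\chi(E_0,E_2)$. This seed generates a three-periodic elliptic helix of bundles if and only if
\begin{gather}
\Delta_1^2+\Delta_2^2+\Delta_3^2\le \Delta_1\Delta_2\Delta_3,\label{eq:markov}\\
r_0^2+r_1^2+r_2^2-\Delta_1r_0r_1-\Delta_2r_1r_2+\Delta_3r_0r_2\ge 0.\label{eq:ranks}
\end{gather}
The growth is exponential exactly when \eqref{eq:markov} is strict.
\end{theorem}

The general answer involves \emph{Looijenga pairs} $(Y,D)$, that is, complex rational surfaces with an anticanonical cycle of rational curves. A \emph{toric model} exhibits such a pair as the blow-up of a toric surface at $n$ smooth points of its boundary, and $n$ is called the \emph{charge}. Let $D^\perp\subset\Pic Y$ be the lattice of classes orthogonal to all components of $D$.

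\begin{theorem}\label{thm:class}
An elliptic helix of period $n$ determines a Looijenga pair $(Y,D)$ of charge $n$ up to deformation and corner blow-ups, a toric model of it, and a homomorphism $\wp\colon D^\perp\to\Pic^0X$.
\begin{enumerate}
\item A toric model arises in this way if and only if $D$ is negative semidefinite. The toric model and $\wp$ determine the helix up to autoequivalence, reindexing and reordering of orthogonal terms. The growth is exponential if $D$ is negative definite, and linear otherwise.
\item Call $\wp$, and the helix, \emph{unnodal} if $\wp(\alpha)\ne0$ whenever $\alpha^2=-2$. Unnodal helices, up to mutation and autoequivalence, correspond bijectively to triples $(Y,D,\wp)$ with $D$ negative semidefinite and $\wp$ unnodal, up to deformation, corner blow-ups and $\Aut(X,0)$.
\end{enumerate}
\end{theorem}

Every helix of period three is unnodal, as is any helix with $\wp$ injective. Part (2) rests on a description of the exceptional bundles on the noncommutative surface of the helix. We work with the derived category $\cD$ of this surface, recalled in Section~\ref{sec:surface}.

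\begin{theorem}\label{thm:mirror}
Let $\underline E$ be an unnodal elliptic helix with category $\cD$, and let $(Y,D)$ be a generic pair attached to it.
\begin{enumerate}
\item Exceptional bundles in $\cD$, up to anticanonical twist, correspond bijectively to the $(-1)$-curves on corner blow-ups of $Y$ which are not boundary components.
\item This bijection identifies helices in $\cD$ with toric models of $(Y,D)$. Every exceptional bundle lies in a helix, and any two helices are related by tilts.
\item Any two full exceptional collections in $\cD$ are related by mutations and shifts.
\end{enumerate}
\end{theorem}

Part (3) is the Bondal--Polishchuk conjecture for these categories. That conjecture fails for general triangulated categories \cite{CHS}.

Finally, a helix of period $n$ comes with an autoequivalence $\Phi$ of $D^b(X)$, its \emph{polarization}, which sends $E_j$ to $E_{j+n}$. When the growth is exponential, $\Phi$ is hyperbolic and preserves one of the hearts $\mathcal C^\theta$, with $\theta$ a quadratic irrational, which Polishchuk \cite{Po} regards as noncommutative elliptic curves with real multiplication. It is natural to ask which of these polarized curves occur as anticanonical divisors. The matrix of $\Phi$ defines a pair of dual cusp singularities, one for each of the two cones between its eigenlines. These give the answer.

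\begin{theorem}\label{thm:cusp}
Let $\Phi$ be an autoequivalence of $D^b(X)$ which is hyperbolic and ample (Section~\ref{sec:helices}) and acts trivially on $\Pic^0X\subset K_0(X)$. The following are equivalent.
\begin{enumerate}
\item $\Phi$ is the polarization of an elliptic helix.
\item $\Phi^{-1}[2]$ is a product of spherical twists.
\item The cusp singularity attached to the cone on which $\Phi$ lowers phases is smoothable.
\end{enumerate}
\end{theorem}

This is a noncommutative counterpart of Pinkham's theorem \cite{Pi} that the cone over an elliptic curve is smoothable exactly in degrees at most nine, which are the degrees of del Pezzo surfaces.

The closest earlier work concerns commutative del Pezzo surfaces, whose helices have linear growth on an anticanonical curve. For these, Theorem~\ref{thm:mirror}(3) is due to Kuleshov and Orlov \cite{KO}, whose method of restricting to such a curve we use. Bousseau \cite{Bou} proved that their helices are connected by tilts and elementary operations; see also \cite{NV}. The idea of attaching a toric model to a helix, and of applying the factorization theorem of Hacking and Keating \cite{HK}, comes from \cite{Bou}. The numerical classification for del Pezzo monodromy is in \cite{HT}. We also rely on Orevkov's theorem on $3$-braids \cite{Or} and on Looijenga's conjecture \cite{Lo}, proved in \cite{GHK1,En}. What is added here is the existence criterion, the treatment of exponential growth, and the correspondence between exceptional bundles and curves.

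Two things are not proved. For helices that are not unnodal, we determine mutation classes only numerically. For $n>3$, we do not classify the individual exceptional objects of $\cD$ which are not shifts of bundles.

\vskip .1in
\noindent{\it Notation and conventions:} Let $N=\Z^2$, with $\la u,v\ra=\det(u,v)$. For $E\in D^b(X)$ we put $[E]=(\rk E,\deg E)$, so that $\chi(E,F)=\la[E],[F]\ra$. The group $K_0(X)$ is an extension of $N$ by $\Pic^0X$. Modules are finite-dimensional right modules.

\section{Helices of arbitrary period}\label{sec:helices}

\subsection{Phases}
A \emph{graded vector} is a primitive vector $v\in N$ with a choice of argument $\pi\phi(v)$. We call $\phi(v)\in\mathbb R$ its \emph{phase}. Let $\Gamma$ be the inverse image of $SL_2(\Z)$ in the universal cover of $SL_2(\mathbb R)$. It acts transitively on graded vectors, and it acts on the line of phases by increasing homeomorphisms. Let $z\in\Gamma$ be the central element which adds $1$ to every phase. Let $\tau_v\in\Gamma$ be the lift of $w\mapsto w-\la v,w\ra v$ which fixes $\phi(v)$.

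An object $E\in D^b(X)$ is \emph{simple} if $\End E=k$. The simple objects are the shifts of stable bundles and of skyscraper sheaves $\cO_x$. We grade their classes so that bundles have $|\phi|<\frac12$, skyscrapers have $\phi=\frac12$, and $[E[1]]=z[E]$. We use the following standard facts \cite{At,ST}, \cite[Section 1]{Po}.
\begin{enumerate}
\item[(E1)] The simple objects with a given graded class $v$ correspond bijectively to the lifts of $v$ to $K_0(X)$.
\item[(E2)] Let $E,F$ be simple. If $0<\phi(F)-\phi(E)<1$, then $\RHom(E,F)$ is nonzero and lies in degree $0$. If $\phi(E)=\phi(F)$ and $E\not\cong F$, it vanishes.
\item[(E3)] The actions on graded classes and on $\Pic^0X$ give a surjection from $\Aut D^b(X)$ to $\Gamma\times\Aut(X,0)$. Its kernel is $X\times\Pic^0X$, which acts on $K_0(X)$ as $\Hom(N,\Pic^0X)$.
\item[(E4)] The spherical twist $\T_E$ along a simple object maps to $(\tau_{[E]},1)$. Moreover $\T_EE\cong E$, and $\Psi\T_E\Psi^{-1}\cong\T_{\Psi E}$ for every autoequivalence $\Psi$.
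\end{enumerate}

A \emph{mutation} of a finite sequence of simple objects replaces adjacent terms $(E,F)$ by $(F,\T_F^{-1}E[1])$, or undoes this, or shifts one term. Mutations preserve the product of the twists. We define mutations of graded vectors in the same way. On the elements $\tau_v$ they are the Hurwitz moves.

We call $\Phi\in\Gamma$ \emph{ample} if it fixes some phase and raises another. Its matrix is then hyperbolic or parabolic, with positive eigenvalues. The phases it raises are those of the vectors $w$ with $\la w,\Phi w\ra>0$. They form a set $I+\Z$, where $I$ is an open interval. The length of $I$ is less than $1$ in the hyperbolic case and equal to $1$ in the parabolic case.

\subsection{Elliptic and numerical helices}

\begin{definition}\label{def:helix}
Let $\underline E=(E_j)_{j\in\Z}$ be a sequence of simple objects and let $\Phi=(\T_{E_0}\cdots\T_{E_{n-1}})^{-1}[2]$. We call $\underline E$ an \emph{elliptic helix of period $n$}, with \emph{polarization} $\Phi$, if
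\begin{enumerate}
\item $E_{j+n}\cong\Phi E_j$ for all $j$, and
\item $\Ext^l(E_i,E_j)=0$ for all $i<j$ and $l\neq0$.
\end{enumerate}
A \emph{numerical helix} is a sequence of graded vectors $(e_j)$ such that $e_{j+n}=\Phi e_j$, where $\Phi=z^2(\tau_{e_0}\cdots\tau_{e_{n-1}})^{-1}$, and $0\le\phi(e_j)-\phi(e_i)<1$ for all $i<j$.
\end{definition}

These elliptic helices are the acyclic spherical helices of \cite{OU}. Any $n$ consecutive terms form a \emph{foundation}. By (E4), $E_n\cong\T_{E_{n-1}}^{-1}\cdots\T_{E_1}^{-1}E_0[2]$. Hence all foundations are related by mutations and define the same $\Phi$. Two helices are \emph{mutation equivalent} if their foundations are related by mutations.

\begin{lemma}\label{lem:numerical}
A sequence satisfying (1) is an elliptic helix if and only if its classes form a numerical helix and its terms are pairwise non-isomorphic.
\end{lemma}
\begin{proof}
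Sufficiency is (E2). Conversely, assume (2) and let $i<j$. Then $E_j$ is not a shift of $E_i$. By (E2), either $0<\phi(E_j)-\phi(E_i)<1$, or the two objects are orthogonal and have proportional classes. If all classes were proportional, we would get $E_n\cong E_0[2]$, which is impossible. So in the second case periodicity gives $l<i$ with $[E_l]$ not proportional to $[E_i]$. Both $\phi(E_i)$ and $\phi(E_j)$ lie in $(\phi(E_l),\phi(E_l)+1)$, so they are equal.
\end{proof}

In a numerical helix $\phi(e_n)>\phi(e_0)$. Indeed, otherwise $e_0=\dots=e_n$ and $\Phi e_0=z^2e_0$, which is absurd. The limits $\theta_\pm=\lim_{j\to\pm\infty}\phi(e_j)$ are finite and fixed by $\Phi$. Thus $\Phi$ is ample, and we take $I=(\theta_-,\theta_+)$. The \emph{growth} of the helix is that of $\la e_0,e_j\ra$. It is exponential if $\Phi$ is hyperbolic and linear if $\Phi$ is parabolic.

\subsection{Dual vectors and tilts}
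Given any graded vectors $e_0,\dots,e_{n-1}$, define $\Phi$ as above and put $e_n=\Phi e_0$. Let $\Theta_j=\tau_{e_0}\cdots\tau_{e_{j-1}}$, and define the \emph{dual vectors} $v_j=\Theta_je_j$. Since $\tau_{v_j}=\Theta_j\tau_{e_j}\Theta_j^{-1}$, we have
\begin{equation}\label{eq:dual}
\Theta_j=\tau_{v_{j-1}}\cdots\tau_{v_0},\qquad (v_j,v_{j+1})=\Theta_{j+1}(e_j,e_{j+1}),\qquad v_n=z^2v_0.
\end{equation}
So the $v_j$ determine the $e_j$, and $(v_{n-1},\dots,v_0)$ is obtained from $(e_0,\dots,e_{n-1})$ by mutations. If $0\le\phi(e_{j+1})-\phi(e_j)<1$ for $0\le j<n$, then the $v_j$ go once around the origin, in steps of less than half a turn. In particular, helices have period at least three.

\begin{lemma}\label{lem:tilt}
Let $(e_j)$ be a numerical helix, and choose $m$ with $\phi(v_m)\le\phi(v_0)+1<\phi(v_{m+1})$. Put $e'=z\tau_{e_m}^{-1}\cdots\tau_{e_1}^{-1}e_0$. Then $1\le m\le n-2$, and
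$$(e_1,\dots,e_m,e',e_{m+1},\dots,e_{n-1})$$
is a foundation of a numerical helix with the same $\Phi$ and $I$. Moreover $\phi(e_0)<\phi(e')<\phi(e_n)$.
\end{lemma}
\begin{proof}
The bounds on $m$ hold because the first and last steps are less than half a turn. The new sequence is obtained by mutations, so $\Phi$ is unchanged. We have $e'=\Theta_{m+1}^{-1}zv_0$, so \eqref{eq:dual} gives $\phi(e_m)\le\phi(e')<\phi(e_{m+1})$. Hence the phases of the new periodic sequence are nondecreasing and lie in $I$. If $\phi(e')=\phi(e_0)$, then $e_0=\dots=e_m$ and so $e'=ze_0$, a contradiction.
\end{proof}

Following \cite{BS}, we call this operation the \emph{tilt} at $e_0$. For $n=3$ the phases increase strictly and $m=1$, so the tilt is the operation of \cite[Section 9]{CN3}. The lemma shows that in a three-periodic helix of bundles, the intermediate mutations $\T_{E_{j+1}}^{-1}E_j[1]$ are also bundles. So for bundles, Definition~\ref{def:helix} agrees with the definition in \cite{CN3}.

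\section{The Looijenga pair of a helix}\label{sec:pairs}

\subsection{Looijenga pairs}
A Looijenga pair $(Y,D)$ is a smooth complex projective rational surface with a singular nodal anticanonical curve. We always orient the cycle $D$. A \emph{corner blow-up} blows up a node of $D$ and adds the new curve to $D$. We perform these freely, so we may write $D=D_1+\dots+D_s$ with $s\ge4$. Put $d_i=-D_i^2$. The charge is $n=12+\sum(d_i-3)$. The charge, and the property of being negative definite or semidefinite, are unchanged by corner blow-ups.

An \emph{exceptional curve} is a $(-1)$-curve on some corner blow-up which is not contained in the boundary. The pair is \emph{generic} if it has no $(-2)$-curve disjoint from $D$. In that case, by adjunction, every irreducible curve of negative square is exceptional or a component of $D$. A toric model of a generic pair is the same as a set of $n$ disjoint exceptional curves, since contracting them gives a pair of charge zero, which is toric. We need three results.
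\begin{enumerate}
\item[(L1)] Every pair deforms to a generic one \cite[Proposition 4.1]{GHK2}, and has a toric model after corner blow-ups \cite[Proposition 1.3]{GHK1}. By contracting it first, we see that any exceptional curve of a generic pair lies in a toric model.
\item[(L2)] Parallel transport between generic pairs preserves the nef cone, and hence the classes of exceptional curves \cite[Lemmas 2.13, 2.15]{GHK2}, \cite[Section 5]{Fr}.
\item[(L3)] Let $C$ be a curve in a toric model of a generic pair, lying over a point $p$ of the toric divisor with ray $w$. After adding the ray $-w$, the toric surface has a ruling with these two divisors as sections. Replacing $C$ by the strict transform of the fibre through $p$ gives another toric model. Any two toric models are connected by such \emph{elementary transformations} \cite[Proposition 3.27]{HK}.
\end{enumerate}

\subsection{Toric models and numerical helices}\label{sub:toric}
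Let $w_1,\dots,w_s$ be graded vectors generating, in counterclockwise order, the rays of a smooth complete fan. Put $w_{i+s}=z^2w_i$ and write $w_{i-1}+w_{i+1}=\bar d_iw_i$. Choose integers $l_i\ge0$ with sum $n$. Blowing up $l_i$ very general points on the $i$th toric divisor gives a generic pair $(Y,D)$ with $d_i=\bar d_i+l_i$. Define
$$h_i=\tau_{w_{i-1}}^{l_{i-1}}\cdots\tau_{w_1}^{l_1},\qquad \Phi=z^2h_{s+1}^{-1},\qquad u_i=h_i^{-1}w_i\quad(1\le i\le s),$$
and extend by $u_{i+s}=\Phi u_i$. Then $u_0=w_0$ and $u_{s+1}=h_{s+1}^{-1}w_{s+1}$. For $1\le i\le s$, the element $h_i$ carries $(u_{i-1},u_i,u_{i+1})$ to $(w_{i-1},w_i,w_{i+1}+l_iw_i)$. Therefore, for all $i$,
\begin{equation}\label{eq:u}
\la u_i,u_{i+1}\ra=1,\qquad 0<\phi(u_{i+1})-\phi(u_i)<1,\qquad u_{i-1}+u_{i+1}=d_iu_i.
\end{equation}
So the $d_i$ determine the $u_i$ and $\Phi$ up to $\Gamma$. A corner blow-up inserts the vector $u_i+u_{i+1}$. The $u_i$ are the developing map of the affine manifold of \cite{GHK1}.

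List $w_1,\dots,w_s$ with multiplicities $l_i$ as $v_0,\dots,v_{n-1}$, say $v_j=w_{i(j)}$. Let $C_j$ be the corresponding exceptional curves. By \eqref{eq:dual}, the $v_j$ are the dual vectors of $e_j=u_{i(j)}$. Extend this sequence by $e_{j+n}=\Phi e_j$.

Every numerical helix arises in this way. Indeed, index it so that $\phi(e_{n-1})<\phi(e_n)$, and choose a smooth complete fan containing its dual vectors, with $w_1=v_0$. We use this normalization from now on.

The next result is close to Mandel's description of positivity by the wrapping of lines \cite{Ma}.

\begin{proposition}\label{prop:semidef}
The sequence $(e_j)$ is a numerical helix if and only if $D$ is negative semidefinite. In that case, $\Phi$ is hyperbolic if and only if $D$ is negative definite.
\end{proposition}
\begin{proof}
Consider the condition that $\phi(u_l)-\phi(u_i)<1$ for all $i<l$. It fails if $n=0$, since then $\Phi=z^2$. If $n>0$, the $e_j$ run through a subsequence of the $u_i$ which is unbounded in both directions. So the condition is equivalent to $(e_j)$ being a numerical helix.

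Suppose it holds, and let $\xi$ be a real vector of phase $\theta_-$. Then $\Phi^{-1}\xi=\lambda\xi$ for some $\lambda>0$. The numbers $x_i=\la\xi,u_i\ra$ are positive, and they satisfy $x_{i-1}+x_{i+1}=d_ix_i$ and $x_{i+s}=\lambda x_i$. For any $s$-periodic real sequence $(y_i)$, expanding the squares gives
$$-\Big(\sum_{i=1}^s y_iD_i\Big)^2=\sum_{i=1}^s x_ix_{i+1}\Big(\frac{y_i}{x_i}-\frac{y_{i+1}}{x_{i+1}}\Big)^2.$$
Thus $D$ is negative semidefinite, and it is definite exactly when $\lambda\ne1$.

Suppose the condition fails. Then for some $i$ there is a least $l>i$ with $\la u_i,u_l\ra\le0$. Put $y_m=\la u_i,u_m\ra$ for $i<m<l$, and $y_m=0$ otherwise. By \eqref{eq:u}, the numbers $y_{m-1}-d_my_m+y_{m+1}$ are all nonnegative, and the one with $m=i$ equals $1$. Reading indices modulo $s$, the effective divisor $Z=\sum y_mD_m$ meets every component of $D$ nonnegatively and some component positively. So $Z^2\ge0$, and $Z$ is not in the radical of the intersection matrix. Hence that matrix is not negative semidefinite.
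\end{proof}

\subsection{The Picard lattice and the period point}
Let $K=\Z^n$. For $t,t'\in K$ and $a,a'\in\Z^s$, put $\rho(t)=\sum t_je_j$ and
$$\chi(t,t')=\sum_jt_jt'_j+\sum_{j<j'}t_jt'_{j'}\la e_j,e_{j'}\ra,\qquad G(a,a')=\sum_{l<i}a_la'_i\la u_l,u_i\ra.$$
The case $a=a'=0$ of the following lemma is a version of a formula in \cite[Section 2]{Bou}.

\begin{lemma}\label{lem:pic}
If $\rho(t)=\sum a_iu_i$, there is a unique class
$$\gamma(t,a)=\sum_jt_jC_j+\sum_{i=2}^{s-1}x_iD_i$$
with $\gamma(t,a)\cdot D_i=a_i$ for $1\le i\le s$. Every class in $\Pic Y$ has this form for a unique $(t,a)$, and
\begin{equation}\label{eq:form}
\gamma(t,a)\cdot\gamma(t',a')=G(a,a')-\chi(t,t').
\end{equation}
\end{lemma}
\begin{proof}
The $C_j$ and $D_2,\dots,D_{s-1}$ form a basis of $\Pic Y$, because $w_s,w_1$ form a basis of $N$. Extend $x$ by zero to all of $\Z$. Put $b_i=\sum_{i(j)=i}t_j$ and $c=a-b$. The required equations are $x_{i-1}-d_ix_i+x_{i+1}=c_i$. By \eqref{eq:u}, their only solution vanishing for $i\le1$ is
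$$x_i=\sum_{l<i}c_l\la u_l,u_i\ra.$$
It vanishes for $i\ge s$ if and only if $\sum c_lu_l=0$, that is, $\rho(t)=\sum a_iu_i$. This proves the first two assertions.

Since $C_j\cdot\gamma(t',a')=x'_{i(j)}-t'_j$, the left side of \eqref{eq:form} equals
$$-\sum t_jt'_j+\sum b_ix'_i+\sum x_ia'_i=-\sum t_jt'_j+G(c',b)+G(c,a').$$
Now $G(c',b)-G(b,c')=\la\sum c'_lu_l,\sum b_iu_i\ra=0$. So the last two terms add up to $G(a,a')-G(b,b')$. Finally, $\chi(t,t')=\sum t_jt'_j+G(b,b')$.
\end{proof}

By uniqueness, the classes $\gamma(t,a)$ are compatible with pullback under corner blow-ups, where we keep $D_1$ as the first component. The map $t\mapsto\gamma(t,0)$ identifies $\ker\rho$ with $D^\perp$, and $\chi$ with minus the intersection form. This form is even, since $D^\perp$ is orthogonal to the canonical class.

An elliptic helix lifts $\rho$ to a map $K\to K_0(X)$, sending the $j$th basis vector to the class of $E_j$. The restriction $\wp\colon D^\perp\to\Pic^0X$ of this map is the \emph{period point}.

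\begin{lemma}\label{lem:period}
The elliptic helices with a given numerical helix, modulo $X\times\Pic^0X$, correspond bijectively to the homomorphisms $\wp\colon D^\perp\to\Pic^0X$ such that $\wp(C_j-C_{j'})\ne0$ whenever $j\neq j'$ and $e_j=e_{j'}$.
\end{lemma}
\begin{proof}
By (E1), the choices of $E_0,\dots,E_{n-1}$ form a torsor under $\Hom(K,\Pic^0X)$. Since $\Pic^0X$ is divisible, the sequence
$$\Hom(N,\Pic^0X)\to\Hom(K,\Pic^0X)\to\Hom(\ker\rho,\Pic^0X)\to0$$
is exact. By (E3), the orbits are therefore classified by $\wp$. Terms of equal phase lie in a common translate of the foundation. So the stated condition says that no two terms are isomorphic, and Lemma~\ref{lem:numerical} applies.
\end{proof}

Proposition~\ref{prop:semidef}, Lemma~\ref{lem:period} and (E3) prove Theorem~\ref{thm:class}(1).

\subsection{Which seeds generate helices}
After reindexing, every helix of bundles has a foundation of the kind considered in the next theorem.

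\begin{theorem}\label{thm:seeds}
Let $E_0,\dots,E_{n-1}$ be pairwise non-isomorphic stable bundles of nondecreasing slope. Define $\Phi$ as in Definition~\ref{def:helix}, and suppose that $0<\phi(\Phi E_0)-\phi(E_{n-1})<1$. This seed generates an elliptic helix if and only if $\chi$ is not positive definite on $\ker\rho$. The helix consists of bundles if and only if $\rk\Phi\cO_x\ge0$.
\end{theorem}
\begin{proof}
The dual vectors go once around the origin, so they define a toric model. By the Hodge index theorem, $D$ is negative semidefinite if and only if $D^\perp$ contains a nonzero class of nonnegative square. The first assertion now follows from Proposition~\ref{prop:semidef} and Lemmas \ref{lem:numerical} and~\ref{lem:pic}.

The interval $I$ meets $(-\frac12,\frac12)$. So all terms are bundles if and only if $\frac12\notin I+\Z$. This means that $\la[\cO_x],\Phi[\cO_x]\ra\le0$, and the left side is $-\rk\Phi\cO_x$.
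\end{proof}

The set $I+\Z$ always omits the phase of some graded vector. Hence every helix is carried to a helix of bundles by an autoequivalence.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We have $\la v_2,v_3\ra=\la e_2,e_3\ra=\la e_2,\tau_{e_1}^{-1}e_0\ra=\Delta_3$. Also $\phi(v_0)<\phi(v_2)<\phi(v_0)+2=\phi(v_3)$. So the phase hypothesis of Theorem~\ref{thm:seeds} is equivalent to $\Delta_3>0$. This inequality holds for any helix, and it also follows from \eqref{eq:markov}.

Put $\Delta_{02}=\chi(E_0,E_2)$. Over $\mathbb Q$, the kernel of $\rho$ is spanned by $p=(\Delta_2,-\Delta_{02},\Delta_1)$, and
$$\chi(p,p)=\Delta_1^2+\Delta_2^2+\Delta_{02}^2-\Delta_1\Delta_2\Delta_{02}=\Delta_1^2+\Delta_2^2+\Delta_3^2-\Delta_1\Delta_2\Delta_3.$$
This gives \eqref{eq:markov}. By the Hodge index theorem, $D$ is negative definite exactly when $\chi(p,p)<0$. Finally, applying $\tau_{e_0}^{-1},\tau_{e_1}^{-1},\tau_{e_2}^{-1}$ in turn gives
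$$\Phi[\cO_x]=[\cO_x]+r_0e_0+(r_1-\Delta_1r_0)e_1+(r_2-\Delta_2r_1+\Delta_3r_0)e_2.$$
The rank of this class is the left side of \eqref{eq:ranks}.
\end{proof}

In period three, $D^\perp$ has no class of negative square. So every three-periodic helix is unnodal.

\section{Products of twists and smoothings of cusps}

Let $\Phi\in\Gamma$ be ample. A \emph{subdivision} for $\Phi$ is a sequence of graded vectors $u_i$ with increasing phases in $I$, such that $\la u_i,u_{i+1}\ra=1$ and $u_{i+s}=\Phi u_i$ for some $s\ge4$. To obtain one, subdivide the cone spanned by a vector and its image under $\Phi$. A subdivision satisfies \eqref{eq:u} for certain integers $d_i\ge1$.

The group $\Gamma$ is the braid group on three strands, with generators $\sigma_1=\tau_{(1,0)}$ and $\sigma_2=\tau_{(0,1)}$. The elements $\tau_v$ are the conjugates of $\sigma_1$. The element $\omega=\sigma_1\sigma_2\sigma_1$ is the positive quarter turn, so $\omega^2=z$.

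\begin{theorem}[{Orevkov \cite[Theorem 1]{Or}}]\label{thm:orevkov}
Let $W$ be a positive word in $\sigma_1,\sigma_2$ and let $p\ge0$. Every factorization of $W\omega^{-p}$ into conjugates of $\sigma_1$ is Hurwitz equivalent to one obtained as follows. Mark some letters of $W$ so that the unmarked letters have product $\omega^p$. Then conjugate each marked letter by the product of the unmarked letters preceding it.
\end{theorem}

\begin{proposition}\label{prop:straighten}
Let $\Phi$ be ample, with subdivision $(u_i)$. Any sequence of graded vectors whose twists have product $z^2\Phi^{-1}$ can be mutated to a foundation of a numerical helix. This foundation lists $u_1,\dots,u_s$ with certain multiplicities, and it comes from a toric model of a pair with $D_i^2=-d_i$.
\end{proposition}
\begin{proof}
After conjugating, assume $u_0=(1,0)$ and $u_1=(0,1)$, with phases $0$ and $\frac12$. The basis $(u_i,u_{i+1})$ is obtained from $(u_{i-1},u_i)$ by right multiplication by $\omega\sigma_1^{-d_i}$. Hence $\Phi=\omega\sigma_1^{-d_1}\cdots\omega\sigma_1^{-d_s}$. Since conjugation by $\omega$ exchanges $\sigma_1$ and $\sigma_2$, we get
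$$z^2\Phi^{-1}=W\omega^{-(s-4)},\qquad W=\sigma_1^{d_s}\sigma_2^{d_{s-1}}\sigma_1^{d_{s-2}}\cdots.$$

Apply Theorem~\ref{thm:orevkov}, and let $l_i$ be the number of marked letters in the block with exponent $d_i$. Put $\bar d_i=d_i-l_i$ and $g_i=\omega\sigma_1^{-\bar d_1}\cdots\omega\sigma_1^{-\bar d_i}$. The condition on the unmarked letters says that $g_s=z^2$. So the vectors $w_i=g_i(1,0)$ form a smooth complete fan with $w_{i-1}+w_{i+1}=\bar d_iw_i$.

A marked letter in the block with exponent $d_i$ contributes the conjugate of $\sigma_1$ by $g_s^{-1}g_i$, which is $\tau_{w_i}$. Our factorization is thus Hurwitz equivalent to $\tau_{w_s}^{l_s}\cdots\tau_{w_1}^{l_1}$. By \eqref{eq:dual}, it is also equivalent to $\tau_{e_0}\cdots\tau_{e_{n-1}}$, where the $e_j$ come from this toric model as in Section~\ref{sub:toric}. The vectors $u_i$ constructed there have the same first two terms and the same recursion as the given ones, so they coincide. Their phases lie in $I$, so $(e_j)$ is a numerical helix. Finally, $\tau_v$ determines $v$ up to shift, so the Hurwitz moves lift to mutations.
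\end{proof}

Suppose now that $\Phi$ is hyperbolic. In Hirzebruch's construction, the cone over $I$ and the group generated by $\Phi$ define a cusp singularity. It has a resolution whose exceptional cycle has self-intersections $-d_1,\dots,-d_s$. The adjacent cone, on which $\Phi$ lowers phases, defines the dual cusp. The theorem of Looijenga \cite{Lo}, Gross--Hacking--Keel \cite{GHK1} and Engel \cite{En} states that the dual cusp is smoothable if and only if some Looijenga pair has $D_i^2=-d_i$ for all $i$.

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
Clearly (1) implies (2). By Proposition~\ref{prop:straighten} and the theorem just quoted, (2) implies (3).

Assume (3), and take a generic pair with $D_i^2=-d_i$. By (L1) it has a toric model after corner blow-ups, which merely refine the subdivision. By \eqref{eq:u}, the vectors of this toric model are a $\Gamma$-translate of the subdivision. We obtain a numerical helix whose polarization is the image of $\Phi$ in $\Gamma$. Realize it by Lemma~\ref{lem:period}, and let $\Phi'$ be the polarization of the resulting elliptic helix.

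By (E3) and (E4), $\Phi=\Psi\Phi'$ with $\Psi\in X\times\Pic^0X$. Identify this group with $\Hom(N,\Pic^0X)$. Then the commutator map $\Psi_1\mapsto\Psi_1\Phi'\Psi_1^{-1}\Phi'^{-1}$ is precomposition with $1-\Phi'^{-1}$. It is surjective, because $1-\Phi'^{-1}$ is injective on $N$ and $\Pic^0X$ is divisible. Hence $\Phi=\Psi_1\Phi'\Psi_1^{-1}$ for some $\Psi_1$. Applying $\Psi_1$ to the helix proves (1).
\end{proof}

The period of any helix with polarization $\Phi$ is $12+\sum(d_i-3)$. By Proposition~\ref{prop:straighten}, such numerical helices fall into finitely many mutation classes, and a finite search finds a member of each.

\section{The noncommutative surface of a helix}\label{sec:surface}

Fix an elliptic helix, which we may assume consists of bundles. Let $\mathcal E=\bigoplus_{j=0}^{n-1}E_j$, let $\Lambda=\End\mathcal E$, and let $\cD=D^b(\operatorname{mod}\Lambda)$. The indecomposable projectives $P_0,\dots,P_{n-1}$ form a full exceptional collection, and $K_0(\cD)=K$ with Euler form $\chi$. The \emph{restriction} functor $F\mapsto F|_X=F\otimes^L_\Lambda\mathcal E$ sends $P_j$ to $E_j$. It has right adjoint $\iota_*=\RHom(\mathcal E,-)$. We write the Serre functor of $\cD$ as $F\mapsto F(-1)[2]$, and call $F(1)$ the anticanonical twist of $F$. The $\Z$-algebra of the sequence defined by $P_{j+n}=P_j(1)$ is regular \cite{OU}. For $n=3$ it is $\mathbb{S}^{nc}(\underline E)$.

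We recall the formal properties of restriction from \cite{OU}. Since $\Ext^1(\mathcal E,\mathcal E)=\Lambda^*$ by Serre duality, the unit of the adjunction fits in a natural triangle
\begin{equation}\label{eq:triangle}
F(-1)\xrightarrow{\ g\ }F\longrightarrow\iota_*(F|_X)\longrightarrow F(-1)[1].
\end{equation}
Hence there are triangles
\begin{equation}\label{eq:homs}
\RHom(F,F'(-1))\longrightarrow\RHom(F,F')\longrightarrow\RHom(F|_X,F'|_X).
\end{equation}
It follows that exceptional objects restrict to simple objects. For an exceptional pair the second map in \eqref{eq:homs} is an isomorphism, so restriction commutes with mutations. Also, $\chi(t,t')-\chi(t',t)=\la\rho(t),\rho(t')\ra$.

Let $(V_0,\dots,V_{n-1})$ be any full exceptional collection and let $B\in D^b(X)$. Decomposing $\iota_*B$ with respect to the collection, beginning with $V_{n-1}$, shows that the cone of the counit $(\iota_*B)|_X\to B$ is
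\begin{equation}\label{eq:product}
\T_{V_0|_X}\cdots\T_{V_{n-1}|_X}B\cong\Phi^{-1}B[2].
\end{equation}
The isomorphism follows by comparing with the collection $(P_j)$. After restriction, the unit is split by the counit. Restricting \eqref{eq:triangle} therefore gives
$$g|_X=0,\qquad F(1)|_X\cong\Phi(F|_X).$$

For an exceptional object $V$, put $\phi(V)=\phi(V|_X)$. We call $V$ an \emph{exceptional bundle} if $\phi(V)\in I$. On a del Pezzo surface this agrees with the usual notion \cite{KO}. The goal of this section is to control the sign of $\chi$ between exceptional bundles.

By \eqref{eq:triangle}, $\Lambda(1)$ is an extension of the modules $\Lambda$ and $\iota_*\Phi\mathcal E$, so it is a module. Thus the twist $(1)$ preserves $\cD^{\le0}$. By Serre duality, $\Lambda$ has global dimension at most two.

\begin{lemma}\label{lem:top}
Let $F\in\cD^{\le l}$, and suppose that $g\colon F\to F(1)$ induces an isomorphism on $H^l$. Then $H^l(F)|_X=0$.
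\end{lemma}
\begin{proof}
Put $H=H^l(F)[-l]$. Since the twist preserves $\cD^{\le l-1}$, the map $F(1)\to H(1)$ is an isomorphism on $H^l$. By naturality, so is $g\colon H\to H(1)$. As $H(1)\in\cD^{\le l}$, truncation provides a retraction of this map. But $g|_X=0$, so $H|_X=0$.
\end{proof}

For the rest of this section, the helix is assumed to be unnodal.

\begin{lemma}\label{lem:rigid}
A module $H$ with $H|_X=0$ and $\Ext^1(H,H)=0$ is zero.
\end{lemma}
\begin{proof}
Let $\mathcal Z$ be the category of modules which restrict to zero. It is closed under extensions. Applying Lemma~\ref{lem:top} to the cone of a morphism in $\mathcal Z$ shows that it is closed under cokernels, and then under kernels. By \eqref{eq:homs}, $\Ext^l(M,M')\cong\Ext^{2-l}(M',M)^*$ for $M,M'\in\mathcal Z$.

Suppose $H\neq0$. Choose a subobject $S$ of $H$ which is simple in $\mathcal Z$. Let $H'$ be the largest subobject whose composition factors in $\mathcal Z$ are all isomorphic to $S$, and put $H''=H/H'$. Then $\Hom(H',H'')=0$, and so $\Ext^2(H'',H')=0$. We now use Mukai's argument \cite{Mu}. In the spectral sequence of the filtration $H'\subset H$, these two groups are the only possible source and target of differentials involving $\Ext^1(H',H')$. Hence $\Ext^1(H',H')$ is a subquotient of $\Ext^1(H,H)$, and it vanishes.

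Thus $\chi(H',H')>0$, and so $\chi(S,S)=2-\dim\Ext^1(S,S)$ is positive. It is also even, so it equals $2$. The class of $S$ then lies in $D^\perp$, has square $-2$, and is killed by $\wp$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:serre}
If $V,V'$ are exceptional bundles, then $\Ext^l(V',V(m))=0$ for all $l\ge1$ and $m\gg0$.
\end{proposition}
\begin{proof}
For $m\gg0$, the phase of $V(m)$ lies in $I$ and exceeds $\phi(E_{n-1})$. So $\iota_*(V(m)|_X)$ lies in degree $0$. By \eqref{eq:triangle}, the maps $H^l(V(m))\to H^l(V(m+1))$ are then surjective for $l\ge1$. Hence they are eventually all bijective.

For such $m$, suppose that the top nonzero cohomology $H$ of $V(m)$ lies in positive degree. Then $H|_X=0$ by Lemma~\ref{lem:top}. Consider the spectral sequence
$$E_2^{p,q}=\bigoplus_l\Ext^p\big(H^l(V(m)),H^{l+q}(V(m))\big)\Longrightarrow\Ext^{p+q}(V,V).$$
It is confined to $0\le p\le2$, so $E_2^{1,0}$ survives. Hence $\Ext^1(H,H)=0$, contradicting Lemma~\ref{lem:rigid}. So $V(m)\in\cD^{\le0}$ for $m\gg0$.

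The dual sequence $(E_{-j}^\vee)$ is an unnodal helix with algebra $\Lambda^{\mathrm{op}}$. The duality $\RHom_\Lambda(-,\Lambda)$ commutes with restriction and exchanges the twists $(1)$ and $(-1)$. Applying the previous paragraph to the dual of $V'$, we find that $V'(-m')$ is a complex of projectives in degrees $\ge0$ for $m'\gg0$. Therefore $\Ext^l(V'(-m'),V(m))=0$ for $l\ge1$.
\end{proof}

\begin{corollary}\label{cor:sign}
Let $V\not\cong V'$ be exceptional bundles with $\phi(V(-1))<\phi(V')\le\phi(V)$. Then $\chi(V,V')\le0$.
\end{corollary}
\begin{proof}
We first claim that if $U,U'$ are exceptional bundles with $\phi(U')<\phi(U)$, then $\Ext^l(U,U')=0$ for $l\le0$. By Proposition~\ref{prop:serre} and Serre duality, $\Ext^l(U,U'(-m))=0$ for $l\le0$ and $m\gg0$. For every $m\ge0$, the complex $\RHom(U|_X,U'(-m)|_X)$ lies in degree $1$. The claim follows from \eqref{eq:homs} by descending induction on $m$.

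The claim for $(V',V(-1))$ and Serre duality give $\Ext^l(V,V')=0$ for $l\ge2$. If $\phi(V')<\phi(V)$, the claim for $(V,V')$ finishes the proof.

Suppose the phases are equal. By the claim for $(V,V'(-1))$, restriction is injective on $\Ext^l(V,V')$ for $l\le0$, and these groups vanish for $l<0$. The same statements hold with $V$ and $V'$ exchanged, and $\chi(V,V')=\chi(V',V)$. If this number is positive, there are nonzero maps in both directions. By (E2) they restrict to isomorphisms. Their composites are then nonzero scalars, so $V\cong V'$, a contradiction.
\end{proof}

\section{Exceptional bundles and mutation classes}

We keep an unnodal helix, its category $\cD$, and the generic pair of Section~\ref{sub:toric}, for which $u_1=e_0$.

Each exceptional bundle has a unique twist with phase in $[\phi(e_0),\phi(e_n))$. We call this twist \emph{normalized}. If $V$ is normalized, then after corner blow-ups $[V|_X]=u_i$ for some $1\le i\le s$. We define
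$$\gamma(V)=\gamma([V],\varepsilon_i),$$
where $\varepsilon_i$ is the $i$th basis vector of $\Z^s$. We assign the same class to all twists of $V$. Thus $\gamma(P_j)=C_j$ and $\gamma(V)\cdot D_l=\delta_{il}$. For normalized $V,V'$ with $\phi(V)\ge\phi(V')$, the term $G$ in \eqref{eq:form} vanishes, so
\begin{equation}\label{eq:key}
\gamma(V)\cdot\gamma(V')=-\chi(V,V').
\end{equation}
By Corollary~\ref{cor:sign}, it follows that
\begin{equation}\label{eq:positive}
\gamma(V)^2=-1,\qquad \gamma(V)\cdot\gamma(V')\ge0\ \text{ unless $V'$ is a twist of $V$.}
\end{equation}
In particular, $\gamma(V)$ determines $V$ up to twist.

A \emph{helix in $\cD$} is a sequence $(V_j)$ of exceptional bundles of nondecreasing phase such that $V_{j+n}=V_j(1)$ and $(V_0,\dots,V_{n-1})$ is a full exceptional collection. Any $n$ consecutive terms then form a full exceptional collection, and these are all related by mutations \cite{Bo}. By \eqref{eq:product}, the classes of the restrictions form a numerical helix with polarization $\Phi$.

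If two terms $V,V'$ have equal phase, then $\chi(V,V')=\chi(V',V)=0$. So $[V]-[V']$ is a class of square $-2$ in $D^\perp$. As the helix is unnodal, $V|_X\not\cong V'|_X$. Therefore $(V_j|_X)$ is an elliptic helix. Moreover $V$ and $V'$ are orthogonal, so terms of equal phase can be permuted by mutations. We identify helices which differ by such permutations and by reindexing.

Applying \eqref{eq:key} to the normalized terms shows that the $n$ classes $\gamma(V_j)$ of a helix are pairwise orthogonal. So if they are exceptional curves, they form a toric model. Finally, the mutations in Lemma~\ref{lem:tilt} lift to $\cD$, so a helix in $\cD$ can be tilted at any term.

\begin{lemma}\label{lem:elementary}
Suppose that the classes $C'_j=\gamma(V_j)$ of a helix in $\cD$ form a toric model. Then the classes of its tilt at $V_0$ form the elementary transformation of this model at $C'_0$.
\end{lemma}
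\begin{proof}
The tilt replaces the twists of $V_0$ by those of a bundle $V'$. The class $\gamma(V')$ is orthogonal to $C'_1,\dots,C'_{n-1}$. Let $D_{i_0}$ and $D_i$ be the components met by $C'_0$ and $\gamma(V')$. They are distinct, since $\phi(V_0)<\phi(V')<\phi(V_0(1))$.

Let $\pi\colon Y\to\bar Y$ contract the $C'_j$. Denote the toric divisors of $\bar Y$ by $\bar D_l$ and their rays by $w'_l$. We can write $\gamma(V')=\pi^*f-mC'_0$, and then $f\cdot\bar D_l=\delta_{il}+m\delta_{i_0l}$. Every class $f$ on a toric surface satisfies $\sum_l(f\cdot\bar D_l)w'_l=0$. Hence $w'_i=-mw'_{i_0}$, which forces $m=1$. So $f$ is the fibre class of the ruling with sections $\bar D_i$ and $\bar D_{i_0}$. Thus $\gamma(V')$ is the class of the curve in (L3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mirror}]
The helix $(P_j)$ gives the toric model $\{C_j\}$. By Lemma~\ref{lem:elementary} and (L3), every toric model comes from a helix obtained from $(P_j)$ by tilts. By (L1), every exceptional curve therefore has the form $\gamma(V')$ for a term $V'$ of such a helix.

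Let $V$ be any exceptional bundle, and suppose that $\gamma=\gamma(V)$ is not the class of an exceptional curve. By \eqref{eq:positive}, $\gamma$ meets every exceptional curve nonnegatively. It also meets every $D_l$ nonnegatively. Let $L$ be the pullback of an ample class from the original toric surface. Then $L$ is nef, and it is a nonnegative combination of the $D_l$ and $C_j$. So $\gamma\cdot L\ge0$, whereas $K_Y\cdot L<0$. Hence $h^2(\gamma)=h^0(K_Y-\gamma)=0$. Riemann--Roch gives
$$h^0(\gamma)\ge1+\tfrac12(\gamma^2+\gamma\cdot D)=1.$$
Thus $\gamma$ is effective. Since $\gamma^2=-1$, it meets some irreducible curve of negative square negatively. As $Y$ is generic, that curve is exceptional or a component of $D$, a contradiction. This proves (1).

It follows that every helix in $\cD$ gives a toric model. The toric model determines the helix, because $\gamma(V)$ determines $V$ up to twist. Together with the first paragraph, this proves (2).

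For (3), take any full exceptional collection. By \eqref{eq:product}, the twists along its graded classes have product $z^2\Phi^{-1}$. Lifting the mutations of Proposition~\ref{prop:straighten} to $\cD$ turns the collection into a foundation of a helix in $\cD$. By (2), this is related to $(P_0,\dots,P_{n-1})$ by mutations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(2)]
Let $(V_j)$ be a helix in $\cD$. We claim that $(V_j|_X)$ defines the same triple $(Y,D,\wp)$ as $\underline E$, with toric model $\{\gamma(V_j)\}$.

The curve $\gamma(V_j)$ meets $D_i$ exactly when the normalized twist of $V_j$ restricts to a simple object of class $u_i$. By \eqref{eq:u}, the numerical helix of this toric model is therefore that of $(V_j|_X)$, up to $\Gamma$. For $t\in\ker\rho$, formula \eqref{eq:form} gives
$$\gamma(t,0)\cdot\gamma(V)=-\chi(t,[V])$$
when $V$ is normalized. The same holds for all twists of $V$, by \eqref{eq:triangle} and adjunction. A class in $D^\perp$ is determined by its intersection numbers with the curves of any one toric model. So all helices in $\cD$ give the same identification of $\ker\rho$ with $D^\perp$, and hence the same $\wp$. This proves the claim.

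Any helix which is mutation equivalent to $\underline E$ is, up to a shift, the restriction of a helix in $\cD$. An autoequivalence changes only the coordinates on the fan, and composes $\wp$ with an element of $\Aut(X,0)$. So the map from helices to triples is well defined. It is surjective by (L1), Proposition~\ref{prop:semidef} and Lemma~\ref{lem:period}.

Suppose that $\underline E$ and $\underline E'$ give equivalent triples. By (L2), parallel transport carries the toric model of $\underline E'$ to a toric model of $Y$. By Theorem~\ref{thm:mirror} and the claim, we may replace $\underline E$ by a mutation equivalent helix having this toric model. The two helices then have the same toric model and, up to $\Aut(X,0)$, the same period point. Theorem~\ref{thm:class}(1) completes the proof.
\end{proof}

\begin{corollary}
Numerical helices, up to mutation and $\Gamma$, correspond bijectively to deformation types of negative semidefinite Looijenga pairs, up to corner blow-ups.
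\end{corollary}
\begin{proof}
The statement does not involve $X$, so take $k=\mathbb C$. Realize a numerical helix with $\wp$ injective, and repeat the preceding proof without keeping track of $\wp$.
\end{proof}

\section{Three-periodic helices of exponential growth}

We end by returning to the planes of \cite{CN3}. For those of exponential growth, Theorem~\ref{thm:mirror} accounts for all exceptional objects.

\begin{proposition}
For a three-periodic helix of exponential growth, every exceptional object of $\cD$ is a shift of an exceptional bundle. Hence, up to shift, it lies in a helix obtained from $(P_j)$ by tilts.
\end{proposition}
\begin{proof}
Let $t$ be the class of the object and put $w=\rho(t)$. By \eqref{eq:product}, $\rho\iota_*=1-\Phi^{-1}$, which is invertible over $\mathbb Q$. So $t=\kappa+\iota_*y$ with $\rho(\kappa)=0$ and $w=(1-\Phi^{-1})y$. By adjunction, $\chi(\kappa,\iota_*y)=0$, and hence also $\chi(\iota_*y,\kappa)=0$. Thus
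$$1=\chi(t,t)=\chi(\kappa,\kappa)+\la w,y\ra=\chi(\kappa,\kappa)-\la y,\Phi y\ra.$$
Since $\chi(\kappa,\kappa)\le0$ by \eqref{eq:markov}, we get $\la y,\Phi y\ra<0$. Therefore $\la w,\Phi w\ra=(2-\operatorname{tr}\Phi)\la y,\Phi y\ra>0$, and the phase lies in $I+\Z$.
\end{proof}

\begin{example}
Let $a,r_0,r_2\ge1$, and suppose that $\Delta=r_0+r_2+a$ is prime to $r_0$ and $r_2$. Consider the seed with classes $(r_0,-\Delta)$, $(1,0)$, $(r_2,\Delta)$. Here $(\Delta_1,\Delta_2,\Delta_3)=(\Delta,\Delta,a\Delta)$. Inequality \eqref{eq:markov} becomes $a(r_0+r_2)\ge2$, and the left side of \eqref{eq:ranks} equals
$$(r_0r_2-1)\big(a(r_0+r_2)-2\big)+a^2r_0r_2-1.$$
Both inequalities always hold. So these seeds generate helices without the size restrictions imposed on them in \cite[Section 10]{CN3}.
\end{example}

\begin{example}
Take $a=1$ and $r_0=r_2=2$ above, so that all $\Delta_i$ equal $5$. The polarization acts on column vectors $(\rk,\deg)$ by $\left(\begin{smallmatrix}26&9\\75&26\end{smallmatrix}\right)$. One period of a subdivision is
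$$(1,-2),\,(1,-1),\,(1,0),\,(1,1),\,(1,2),\,(2,5),\,(3,8),\,\dots,\,(7,20).$$
This gives $(d_i)=(3,2,2,2,3,2,2,2,2,2,2)$, and the helix occupies the rays $(1,0)$, $(2,5)$ and $(7,20)$. The dual cusp has cycle $(6,9)$. By Theorem~\ref{thm:cusp}, the existence of this noncommutative plane reflects the smoothability of that cusp.

In contrast, let $\Phi$ have the cycle consisting of one $3$ and ten $2$'s. A helix with polarization $\Phi^m$, for $m\ge1$, would have period $12-10m<3$. So no positive power of $\Phi$ is the polarization of a helix.
\end{example}

\end{document}
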